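# Classification and stability of the solitary waves of a generalized mKdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mKdV equation with dispersive terms of Benjamin–Bona–Mahony, Camassa–Holm and Degasperis–Procesi type. We determine all its solitary waves in $H^1(\mathbb R)$, for every speed and all admissible coefficients. We then prove that whenever the equation has two peakons, at least one of them is a limit of nonlinearly unstable smooth solitons. This holds without any Hamiltonian structure. In the Hamiltonian case we decide the stability of every smooth solitary wave, apart from at most two critical speeds.

*Key words*: general mKdV model, soliton, peakon, cuspon, compacton, orbital stability, Evans function

*Mathematics Subject Classification*: 35Q53, 35C08, 35B35, 35D30

## 1 Introduction

The subject of this paper is the generalized modified Korteweg–de Vries (gmKdV) equation
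$$
(u-\alpha^2u_{xx})_t+\big(c_0u+c_1u^3-c_2u_x^2+(\gamma-c_3u)u_{xx}\big)_x=0,\qquad x\in\mathbb R. \tag{1}
$$
Noyola Rodriguez and Omel'yanov [1] studied it as a shallow water model. Their dispersion parameter $\varepsilon$ has been scaled to $1$. For $\alpha=1$ and $\gamma=c_0=0$, the family contains the modified Camassa–Holm equation (mCH: $c_1=c_3=1$, $c_2=1/2$) and the modified Degasperis–Procesi equation (mDP: $c_1=4/3$, $c_2=c_3=1$).

The main theorem of [1] gives sufficient conditions for the existence of solitons, antisolitons, peakons and cuspons with $\gamma+\alpha^2V>0$, where $V$ is the speed. For smooth waves these conditions involve an auxiliary root which itself depends on the amplitude. Whether other traveling waves exist is left open there. The sequel [2] follows solitons numerically and reports stable propagation in its examples.

More is known for particular equations. Lenells [3] classified the weak traveling waves of the Camassa–Holm equation. Darós and Arruda [4] did the same for mCH and commented on mDP. Yin, Tian and Fan [5] proved that the negative solitary waves of mCH are stable. For the Camassa–Holm equation, its Hamiltonian generalizations and the $b$-family, see [6]–[9]. These stability proofs rest on conserved functionals. We know of no such structure for (1) when $c_3\neq2c_2$, and of no earlier stability or instability theorem in that case.

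We strengthen the theorem of [1] in three ways.

1. We replace it by a complete list of the solitary waves in $H^1$, with explicit necessary and sufficient conditions. The list includes left-moving cuspons, compactons and composite waves. It also corrects two points of [1]: cuspons of finite energy require $c_2<c_3$, and a soliton need not be determined by its amplitude.
2. For every ratio $c_2/c_3$ we obtain a criterion for nonlinear instability, and we evaluate it near the peakons.
3. For $c_3=2c_2$ we find the full stability diagram. All solitons are stable if and only if the equation has neither a slow nor a fast peakon, in the sense of Section 2.

The gluing argument of Section 3 follows Lenells [3]. Section 4 uses the Evans function method of Pego and Weinstein [10] and a bootstrap of the kind introduced by Guo and Strauss [11]. Section 5 uses the criterion of Grillakis, Shatah and Strauss [12].

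As in [1], we assume
$$
\alpha,\gamma,c_0\ge0,\qquad \alpha+\gamma>0,\qquad c_1,c_2,c_3>0 .
$$
We use the constants
$$
k=\frac{c_2}{c_3},\qquad \gamma_\alpha=\gamma+\alpha^2c_0,\qquad q_*=\frac3{(k+1)(2k+3)},\qquad \xi=q_*c_1\alpha^2,
$$
and the following functions of the speed (the last two for $h\ne0$):
$$
s=V-c_0,\qquad h=\gamma+\alpha^2V=\gamma_\alpha+\alpha^2s,\qquad q=\frac{c_3^2s}{c_1h^2},\qquad \sigma=\frac{\alpha^2s}{h}.
$$

Sections 2 and 3 classify the smooth and the non smooth waves. Section 4 treats instability, and Section 5 the case $c_3=2c_2$. Each lemma is stated after its proof. The Conclusion collects the results in one theorem.

## 2 Smooth solitary waves

By a *solitary wave* we mean a distributional solution $u=\phi(x-Vt)$ with $0\ne\phi\in H^1(\mathbb R)$, where $uu_{xx}$ is read as $(u^2/2)_{xx}-u_x^2$. Put $\zeta=h-c_3\phi$. One integration of (1) gives
$$
(\zeta\zeta')'=(1-k)\zeta'^2-c_3(s\phi-c_1\phi^3). \tag{2}
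$$
There is no constant of integration, since all the terms lie in $L^1+H^{-1}$. By (2), $\zeta\zeta'$ is continuous. Hence $\phi$ is smooth outside the closed set $\Sigma=\{\zeta=0\}$.

Let $h\ne0$, so that $\Sigma$ is compact. Set $\phi=hW(\eta)/c_3$ with $\eta=\sqrt{c_1|h|}\,(x-Vt)/c_3$, and write $z=1-W$. Outside $\Sigma$,
$$
zW''-kW'^2=\operatorname{sgn}(h)\,(qW-W^3). \tag{3}
$$
For $W\le1$ define
$$
G_j(W)=\int_0^W(1-y)^{2k-1}y^j\,dy,\qquad Q=G_3/G_1 .
$$
Multiply (3) by $2z^{2k-1}W'$ and integrate. On an unbounded component of $\mathbb R\setminus\Sigma$ we have $W\to0$ and $W'\in L^2$, so that
$$
W'^2=P(W):=2\operatorname{sgn}(h)\,z^{-2k}G_1(W)\big(q-Q(W)\big). \tag{4}
$$
By uniqueness for (3), $W$ does not vanish there.

For $W\ne0$ we have $G_1>0$, $0<Q<W^2$, and $Q'=z^{2k-1}W(W^2-Q)/G_1$. Thus $Q$ decreases from $+\infty$ to $0$ on $(-\infty,0)$. It increases from $0$ to $Q(1)=q_*$ on $(0,1)$. There are three cases.

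- If $h>0$ and $q\le0$, then $P<0$ and there is no solitary wave.
- If $h<0$, then $q<0$ and $P>0$. The tails are strictly monotone. Being bounded, they are positive and reach $W=1$.
- If $h>0$ and $q>0$, the equation $Q(p)=q$ has one negative root. It has a root in $(0,1)$ exactly when $q<q_*$. These roots are simple zeros of $P$, and each gives an even, exponentially decaying solution with $W(0)=p$. For $q\ge q_*$ a positive tail reaches $W=1$.

We call the solution with $p<0$ the *antisoliton* and the one with $p>0$ the *soliton*.

For $V>c_0$ we have $0\le\sigma\le1$ and $s\,\partial_sq=(1-2\sigma)q$. If $\alpha\gamma_\alpha>0$, the maximum of $q$ is $q_*c_3^2/(4\xi\gamma_\alpha)$. So the equation $q=q_*$ has no root if $c_3^2<4\xi\gamma_\alpha$, and one double root if $c_3^2=4\xi\gamma_\alpha$. If $c_3^2>4\xi\gamma_\alpha$, it has

- a *slow* root $V_-$, with $\sigma<1/2$, provided $\gamma_\alpha>0$;
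- a *fast* root $V_+$, with $\sigma>1/2$, provided $\alpha>0$.

In this last case solitons exist on $(c_0,V_-)$ and on $(V_+,\infty)$, an interval being omitted when its root is absent.

Next we pass to the amplitude $A=hp/c_3$. We have $h=c_3A/p$ and $s=c_1A^2Q(p)/p^2$. Therefore the smooth waves of amplitude $A$ correspond one-to-one to the roots $p<1$ of
$$
\Gamma(p):=\gamma_\alpha p+\alpha^2c_1A^2\,Q(p)/p=c_3A .
$$
Here $\Gamma(-\infty)=-\infty$, $\Gamma(0)=0$ and $\Gamma(1)=\gamma_\alpha+\xi A^2$.

Let $T=py/(1-py)$, and let $\langle\cdot\rangle_j$ be the mean over $0<y<1$ with weight $(1-py)^{2k-1}y^j$. Then
$$
pQ'/Q=2+(2k-1)\big(\langle T\rangle_1-\langle T\rangle_3\big).
$$
Since $T$ is monotone in $y$, the difference of the means lies in $(0,1)$ for $p<0$ and is negative for $p>0$. Hence $Q/p$ increases for $p<0$, and also for $0<p<1$ if $k\le1/2$.

If $k>1/2$, then $Q'(1)=0$ and $\Gamma'(1)=\gamma_\alpha-\xi A^2$. Suppose that $V_+$ exists, and let $A_+$ be the larger root of $\xi A^2-c_3A+\gamma_\alpha$. At $A=A_+$ we have $\Gamma(1)=c_3A$ and $\Gamma'(1)<0$. So $\Gamma(1)<c_3A<\max\Gamma$ for $A$ slightly below $A_+$. This proves the first lemma.

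**Lemma 1.** *Up to translation, the solitary waves with $\Sigma=\emptyset$ and $h\neq0$ are one antisoliton for each $V>c_0$, and one soliton for each $V>c_0$ with $q<q_*$.*

*Each $A<0$ is the amplitude of exactly one antisoliton. A soliton of amplitude $A>0$ exists if $\xi A^2-c_3A+\gamma_\alpha>0$. If $k\le1/2$ or $\alpha=0$, this condition is also necessary and the soliton is unique. If $k>1/2$ and $V_+$ exists, each $A$ slightly below $A_+$ is the amplitude of at least two solitons.*

## 3 Non smooth solitary waves

On each component of $\mathbb R\setminus\Sigma$, equation (2) has the first integral
$$
|\zeta|^{2k}\phi'^2=C+2\int_{h/c_3}^{\phi}\frac{|h-c_3y|^{2k}}{h-c_3y}\,(sy-c_1y^3)\,dy. \tag{5}
$$
The integral is $O(|\zeta|^{2k})$. Let $x_0$ be a finite endpoint of the component. If $C=0$, then $\phi'$ is bounded near $x_0$. Otherwise $C>0$ and $|\zeta|\sim\mathrm{const}\,|x-x_0|^{1/(k+1)}$, and then $\phi'$ is square integrable near $x_0$ exactly when $k<1$. In either case, $\phi\in H^1$ implies $\zeta\zeta'\to0$ at $x_0$.

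Now let $\phi\in H^1$ solve (2) classically outside $\Sigma$. Integrate by parts on each component and sum. No boundary terms appear, and $\phi'=0$ almost everywhere on $\Sigma$. So $(\zeta\zeta')'$ equals the right-hand side of (2) outside $\Sigma$ and equals zero on $\Sigma$. The right-hand side vanishes almost everywhere on $\Sigma$ if and only if $|\Sigma|=0$, or $h=0$, or $q=1$. This gives the gluing rule.

**Lemma 2.** *A nonzero $\phi\in H^1$ is a solitary wave if and only if it solves (2) classically outside $\Sigma$ and one of $|\Sigma|=0$, $h=0$, $q=1$ holds. If $k\ge1$, then $C=0$ on every component with a finite endpoint.*

### 3.1 Peakons

For $h>0$, the function $P$ solves $\frac12zP'-kP=qW-W^3$ with $P(0)=0$. Substitution shows that for $q=q_*$ the solution is a polynomial $P_*$. Thus, for general $q$,
$$
P=P_*-2(q_*-q)z^{-2k}G_1,\qquad P_*(W)=q_*W^2+\frac{2}{2k+3}W^3. \tag{6}
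$$
At $q=q_*$ the tails reach $W=1$ with finite slope. Joining them gives the peakon found in [1]:
$$
W=\frac{\sinh^2\eta_0}{\sinh^2(\eta_0+\sqrt{q_*}\,|\eta|/2)},\qquad \sinh^2\eta_0=\frac3{2(k+1)} .
$$
We call the peakons at $V_-$ and $V_+$ *slow* and *fast*.

For $q=q_*$, every component with $C=0$ satisfies $W'^2=P_*(W)$. Such a solution leaves $W=1$ monotonically and never returns. Also $q_*<1$, so $|\Sigma|=0$. For $k\ge1$ it follows that $\Sigma$ is a single point.

### 3.2 Cuspons and composite waves

Let $h>0$ and $q>q_*$, or let $h<0$. By (4), the tails reach $W=1$ with $C>0$. So there is no wave with $\Sigma\ne\emptyset$ if $k\ge1$. If $k<1$, the two tails join into a *cuspon* of amplitude $h/c_3$. For $h<0$ it is negative and travels to the left, and we call it the *anticuspon*.

The cusped profiles given in [1] for $c_2\ge c_3$ are therefore not in $H^1_{\rm loc}$. For $c_2=c_3$, equation (2) makes sense for all bounded $\phi$ if $\zeta\zeta'$ is read as $(\zeta^2/2)'$. But this function jumps at a cusp, so the equation fails by a Dirac mass.

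Let $k<1$. An *arc* is the solution on a bounded component of $\mathbb R\setminus\Sigma$. It is determined by $C\ge0$ and the sign of $\zeta$. It runs from $\phi=h/c_3$ to the nearest zero of the right-hand side of (5) on that side, which must be simple, and returns symmetrically.

Arcs with $W<1$ exist at all the speeds in question. For $h>0$ take $C$ large, since the right-hand side of (5) tends to $-\infty$ as $W\to-\infty$. For $h<0$ take $C>0$ small.

By Lemma 2, the remaining waves with $h\ne0$ are exactly the following *composite waves*. They are the $H^1$ functions that consist of the two tails of the peakon, cuspon or anticuspon, separated by finitely or countably many arcs. The set $\{W=1\}$ must have measure zero unless $q=1$. For $q=1$ it may have positive measure, with or without arcs.

### 3.3 Compactons

It remains to consider $h=0$. Then $\alpha>0$, $V=-\gamma/\alpha^2$, $s\le0$ and $\Sigma=\{\phi=0\}$. At a nonzero extremum, (2) gives $c_3\phi''=|s|+c_1\phi^2>0$. Hence $\phi\le0$. On a component where $\phi$ has minimum $A$,
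$$
|\phi|^{2k}\phi'^2=\frac2{c_3}\int_{|\phi|}^{|A|}y^{2k}(|s|+c_1y^2)\,dy .
$$
The component is bounded and has $C>0$, which requires $k<1$. In that case Lemma 2 shows that extension by zero gives a solitary wave, the *compacton*. We have obtained the following statement.

**Lemma 3.** *For $k\ge1$, the peakon at $q=q_*$ is the only wave with $\Sigma\ne\emptyset$. For $k<1$, the waves with $\Sigma\neq\emptyset$ are:*

- *the peakon ($q=q_*$), the cuspon ($q>q_*$), the anticuspon ($h<0$), and the composite waves at these speeds;*
- *for $h=0$, one compacton of each amplitude $A<0$, and all sums of non-overlapping compactons that lie in $H^1$.*

## 4 Unstable solitons

We call a soliton *unstable* if there are $\theta>0$ and initial data arbitrarily close to $\phi$ in $H^3$ whose solutions, while still in $H^3$, reach $L^2$ distance $\theta$ from all translates of $\phi$. We call it *spectrally unstable* if the linearized equation has a positive eigenvalue.

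Fix a soliton. Put $u=hU(\eta,\tau)/c_3$, with $\tau$ a suitable positive multiple of $t$. Equation (1) becomes
$$
MU_\tau+\big((1-U)U''-kU'^2-qU+U^3\big)'=0,\qquad M=1-\mu\partial_\eta^2,\quad \mu=\sigma/q. \tag{7}
$$
Its linearization at $W$ is $Mv_\tau+(Lv)'=0$, where
$$
Lv=zv''+2kz'v'+(z''-q+3W^2)v .
$$
From (3) we get $LW'=0$, $LW_q=W$ and $L(W+\frac12\eta W')=2qW-W''$. Set
$$
\beta=1-2\sigma,\qquad \chi=\sigma\big(W+\tfrac12\eta W'\big)+\beta qW_q .
$$
Then $L\chi=qMW$, and $\chi$ is a positive multiple of $\partial_V\phi$. We define the index
$$
I=\int_{\mathbb R}\psi(W)\,M\chi\,d\eta,\qquad \psi(W)=\int_0^W(1-y)^{2k-1}dy .
$$

### 4.1 A growing mode

The function $v=e^{\lambda\tau}w'$ solves the linearized equation if
$$
\lambda Mw+Lw'=0. \tag{8}
$$
At infinity the characteristic equation is $\kappa^3-q\kappa+\lambda(1-\mu\kappa^2)=0$. For $\lambda>0$ it has no imaginary roots. Considering small $\lambda$, we see that it has one negative root $\kappa(\lambda)$, with $\kappa(0)=-\sqrt q$, and two roots with positive real part.

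Write $W\sim C_0e^{-\sqrt q|\eta|}$ as $|\eta|\to\infty$. The construction in [10, §1] gives a solution $w(\eta,\lambda)$ of (8) and a function $D(\lambda)$. Both are analytic near $[0,\infty)$ and real on it, and for $j=0,1,2$,
$$
e^{-\kappa\eta}\partial_\eta^jw\to C_0\kappa^j\quad(\eta\to+\infty),\qquad e^{-\kappa\eta}\partial_\eta^jw\to C_0\kappa^jD(\lambda)\quad(\eta\to-\infty), \tag{9}
$$
locally uniformly in $\lambda$. For $\lambda>0$, $D(\lambda)=0$ exactly when $w$ decays exponentially at both ends.

*Small $\lambda$.* Expand $w=W+\lambda w_1+\lambda^2w_2+\dots$. By Cauchy's formula, (9) may be differentiated in $\lambda$. We have $Lw_1'=-MW$ and $Lw_2'=-Mw_1$. Decay at $+\infty$ gives $w_1'=-\chi/q+cW'$ for some constant $c$. Thus $w_1$ is bounded, and (9) yields $D(0)=D'(0)=0$ and
$$
e^{\sqrt q\eta}\partial_\eta^jw_2\to\tfrac12C_0(-\sqrt q)^jD''(0)\qquad(\eta\to-\infty).
$$
Integrate the identity $z^{2k-1}W'Lv=\big(z^{2k}(W'v'-W''v)\big)'$ over $\mathbb R$ with $v=w_2'$. Since $\int\psi MW'=0$ by parity,
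$$
-C_0^2q^{3/2}D''(0)=-\int\psi(W)_\eta\,Mw_1=\int\psi\,Mw_1'=-I/q .
$$
So $D''(0)$ has the sign of $I$.

*Large $\lambda$.* Replace $W$ by $\theta W$, $0\le\theta\le1$, in the coefficients of (8). Let $w$ be a real decaying solution. If $\mu>0$, multiplication by $w$ gives $\lambda\int(w^2+\mu w'^2)\le C\|w\|_{H^1}^2$. If $\mu=0$, multiply by $z^{4k/3-1}w$. The terms with $w'^2$ then cancel, and $\lambda\int w^2\le C\int w^2$.

In both cases $C$ is independent of $\theta$. So for a fixed large $\lambda$, the number $D(\lambda)$ is nonzero for all $\theta$. It is continuous in $\theta$ and equals $1$ at $\theta=0$. Therefore $D(\lambda)>0$, and the intermediate value theorem gives the next lemma.

**Lemma 4.** *A soliton with $I<0$ is spectrally unstable.*

### 4.2 Nonlinear instability

Let $\alpha>0$, so that $\mu>0$. With $n=MU$ and $b=2k+1$, equation (7) reads
$$
\mu n_\tau=(1-U)n'-bU'n+R(U)_\eta,\qquad R(U)=(\sigma-1)U+(k+1)U^2-\mu U^3 .
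$$
The last two terms are Lipschitz functions of $n$ on bounded sets of $H^1$, in both the $L^2$ and the $H^1$ norm. Kato's theorem [13] therefore applies exactly as for the Camassa–Holm equation [14]. For $n(0)\in H^1$ it gives a unique solution in $C([0,T);H^1)\cap C^1([0,T);L^2)$, which continues as long as $\|n\|_{H^1}$ stays bounded.

Write $U=W+v$ and $m=Mv$, and let $\|\cdot\|$ be the $L^2$ norm. Then $m_\tau=\mathcal Am+\mathcal N$, where
$$
\mu\mathcal Am=zm'+bz'm-v(MW)'-bv'MW+\big(R_U(W)v\big)'
$$
and $\|\mathcal N\|\le C\|m\|\,\|m\|_{H^1}$ for $\|m\|\le1$.

Conjugation by $z^{b-1/2}$ turns $\mu\mathcal A$ into the skew-adjoint operator $z\partial+\frac12z'+(\sigma-1)\partial M^{-1}$ plus a compact operator. Compact perturbations do not change the essential growth bound of a semigroup, and a growth bound larger than the essential one is the real part of an eigenvalue [15, IV.2.11–2.12].

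Suppose that the soliton is spectrally unstable. Then $\mathcal A$ has an eigenvalue $\lambda_*$ with $\omega=\operatorname{Re}\lambda_*>0$ such that
$$
\|e^{\tau\mathcal A}\|\le Ce^{3\omega\tau/2},\qquad\tau\ge0 .
$$
Let $m_*\in H^1$ be an eigenfunction with $\|m_*\|=1$, chosen real if $\lambda_*$ is real.

The derivative lost in $\mathcal N$ is recovered as follows. For $\|m\|\le1$,
$$
\mu m'_\tau=(z-v)m''+(b+1)(z'-v')m'+F,\qquad \|F\|\le C\|m\|(1+\|m'\|).
$$
Put $E^2=\int z^{2b+1}m'^2$. With this weight the terms $zm''+(b+1)z'm'$ contribute nothing to $(E^2)_\tau$. The usual transport estimate, justified by mollification, gives
$$
E_\tau\le C\|m\|(1+E). \tag{10}
$$

Take $m(0)=\epsilon\operatorname{Re}m_*$. Define $T_\epsilon$ by $\epsilon e^{\omega T_\epsilon}=\theta$, with $\theta$ small and fixed. As long as $\tau\le T_\epsilon$ and $\|m\|\le2\epsilon e^{\omega\tau}$, (10) gives $E\le C\epsilon e^{\omega\tau}$. So the solution continues, and Duhamel's formula gives
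$$
\big\|m-\epsilon\operatorname{Re}(e^{\lambda_*\tau}m_*)\big\|\le C\epsilon^2e^{2\omega\tau}.
$$
For small $\theta$ this improves the assumed bound, which therefore holds up to $T_\epsilon$. Thus $v(T_\epsilon)=\theta v_\epsilon+O(\theta^2)$, where $v_\epsilon=M^{-1}\operatorname{Re}(e^{iT_\epsilon\operatorname{Im}\lambda_*}m_*)$.

The operator $\mathcal A$ is invertible on the real span of $\operatorname{Re}m_*$ and $\operatorname{Im}m_*$, whereas $\mathcal AMW'=0$. Hence $v_\epsilon$ stays at a distance $c>0$ from the line $\mathbb RW'$, uniformly in $\epsilon$. A translate of $W$ within $O(\theta)$ of $W$ has the form $W+yW'+O(\theta^2)$. So $U(T_\epsilon)$ is at distance at least $c\theta/2$ from all translates of $W$. Letting $\epsilon\to0$, we obtain:

**Lemma 5.** *If $\alpha>0$, every spectrally unstable soliton is unstable.*

### 4.3 Solitons close to a peakon

Let $\alpha>0$, and let $V$ tend to $V_-$ or $V_+$ through soliton speeds. Then $\delta=q_*-q\downarrow0$, while $\mu$ and $\beta$ have nonzero limits.

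For a function $f(W)=O(W^2)$ put $\mathcal J[f]=\int_{\mathbb R}f(W(\eta))\,d\eta$. A dot denotes the derivative in $\delta$ with $f$ fixed. Define $\Psi,f_1,f_2$, all vanishing at $W=0$, by
$$
\Psi'=\psi,\qquad f_1'=\tfrac12z^{2k-1}P_*',\qquad f_2'=z^{2k-1}\frac{d}{dW}(z^{-2k}G_1).
$$
Then $f_2=O(z^{-1})$ and $f_2'=O(z^{-2})$. Differentiating $W'^2=P$ in $\eta$ and in $q$, and using (6), we get
$$
z^{2k-1}W''=f_1'-\delta f_2',\qquad z^{2k-1}W'W_q'=(f_1'-\delta f_2')W_q+G_1/z .
$$
Insert this into $I=\int(\psi\chi+\mu z^{2k-1}W'\chi')$. With $f=\Psi+\mu f_1$,
$$
\begin{aligned}
I={}&\sigma\Big\{\mathcal J[W\psi-\tfrac12f]+\tfrac32\mu\int z^{2k-1}W'^2+\tfrac12\mu\delta\,\mathcal J[f_2]\Big\}\\
&+\beta q\Big\{-\dot{\mathcal J}[f]+\mu\mathcal J[G_1/z]+\mu\delta\dot{\mathcal J}[f_2]\Big\}.
\end{aligned}\tag{11}
$$

To estimate these terms, use the variable $y=q_*-Q(W)=z^{2k}P_*/(2G_1)$. Then $P=P_*(1-\delta/y)$. Fix a small $y_0>0$. For any $g(W)=O(W^2)$, the region $y>y_0$ contributes a function that is smooth at $\delta=0$. Hence
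$$
\mathcal J[g]=2\int_\delta^{y_0}\frac{B_g(y)\,dy}{\sqrt{y-\delta}}+O(1),\qquad
\dot{\mathcal J}[g]=2\int_\delta^{y_0}\frac{B_g'(y)\,dy}{\sqrt{y-\delta}}+O(1),\qquad
B_g=g\sqrt{\frac y{P_*}}\,\frac{dz}{dy}.
$$

Let $\nu=1/(2k)$. The functions $G_1,\psi,\Psi,f_1$ are polynomials in $z$ and $z^{2k}$. By the implicit function theorem, $z/y^\nu$ is a positive analytic function of $(y^\nu,y)$ near the origin. Consequently:

- $y^{1/2-\nu}B_f$ is analytic in $(y^\nu,y)$, and positive at the origin because $f(1)>0$;
- $y^{1/2}B_{G_1/z}$ is analytic in $(y^\nu,y)$, with value $\nu G_1(1)/\sqrt{P_*(1)}$ at the origin;
- $B_{f_2}=O(y^{-1/2})$ and $B_{f_2}'=O(y^{-3/2})$.

Put $\ell=\ln(1/\delta)$. The integral $\int_\delta^{y_0}y^{a-3/2}(y-\delta)^{-1/2}dy$ is asymptotic to a positive multiple of $\delta^{a-1}$ for $a<1$. It equals $\ell+O(1)$ for $a=1$, and it is bounded for $a>1$. Also $\int z^{2k-1}W'^2\le2\int_0^1z^{2k-1}\sqrt{P_*}\,dW$. Thus (11) reduces to
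$$
I=\beta q\Big\{\frac{2\nu\mu G_1(1)}{\sqrt{P_*(1)}}\,\ell-\dot{\mathcal J}[f]\Big\}+O(1). \tag{12}
$$
Below, $c$ denotes positive constants.

*The case $k<1/2$.* Here $\nu>1$, so $\dot{\mathcal J}[f]=O(1)$ and $I\sim c\beta\ell$.

*The case $k=1/2$.* Here $P_*(1)=1$, $G_1(1)=1/2$, $\mu\sim2\sigma$ and $y\sim z$. So $B_f\sim(\frac12+\sigma)y^{1/2}$ and $\dot{\mathcal J}[f]\sim(\frac12+\sigma)\ell$. This gives $I\sim-\beta^2\ell/4$.

*The case $k>1/2$, $k\ne1$.* Now $\dot{\mathcal J}[f]\sim c(\nu-\frac12)\delta^{\nu-1}$ dominates, and $I\sim c\beta(k-1)\delta^{\nu-1}$.

*The case $k=1$.* The leading term of $B_f$ is constant, so we need the next one. We have $q_*=3/10$ and, with $\sigma$ replaced by its limit,
$$
P_*=\tfrac7{10}\big(1-\tfrac{18}7z\big)+O(z^2),\qquad G_1=\tfrac16+O(z^2),\qquad f=\tfrac{1+\sigma}3-\tfrac z2+O(z^2).
$$
Then $y=\frac{21}{10}z^2\big(1-\frac{18}7z+O(z^2)\big)$ and $B_f=\frac{5\sqrt3}{21}f\,\big(1+\frac{27}7z+O(z^2)\big)$. The coefficient of $y^{1/2}$ in $B_f$ is
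$$
B_1=\tfrac5{21}\sqrt{\tfrac{10}7}\,\big(\tfrac97\sigma+\tfrac{11}{14}\big),
$$
and $\dot{\mathcal J}[f]=B_1\ell+O(1)$. The first term in the braces of (12) is $\frac59\sqrt{10/7}\,\sigma\ell$. Therefore
$$
I=\tfrac{55}{882}\sqrt{\tfrac{10}7}\;\beta q\,(4\sigma-3)\,\ell+O(1).
$$

We have $\beta>0$ at $V_-$ and $\beta<0$ at $V_+$. At both speeds $\sigma(1-\sigma)=\xi\gamma_\alpha/c_3^2$. So $\sigma>3/4$ at $V_+$ exactly when $3c_3^2>16\xi\gamma_\alpha$. Lemmas 4 and 5 now give the following.

**Lemma 6.** *Let $\alpha>0$ and $c_3^2>4\xi\gamma_\alpha$. All solitons with speed slightly above $V_+$ are unstable if $k\le1/2$, if $k>1$, or if $k=1$ and $3c_3^2>16\xi\gamma_\alpha$. If $\gamma_\alpha>0$ and $1/2\le k\le1$, all solitons with speed slightly below $V_-$ are unstable.*

## 5 The Hamiltonian case $c_3=2c_2$

For $k=1/2$, equation (1) is $(1-\alpha^2\partial_x^2)u_t+\partial_x\mathcal E'(u)=0$. Smooth solutions conserve
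$$
\mathcal E=\int\Big(\frac{c_0}2u^2+\frac{c_1}4u^4-\frac12(\gamma-c_3u)u_x^2\Big)dx,\qquad \mathcal F=\frac12\int(u^2+\alpha^2u_x^2)\,dx .
$$
We call a smooth wave *stable* if the following holds. For each $\theta>0$, every solution in $C([0,T);H^1)$ that conserves $\mathcal E$ and $\mathcal F$ and starts close enough to $\phi$ in $H^1$ stays within $\theta$ of the translates of $\phi$ on $[0,T)$.

The wave is a critical point of $V\mathcal F-\mathcal E$, a smooth functional on $H^1$. The Hessian is a Sturm–Liouville operator with essential spectrum $[s,\infty)$. It annihilates $\phi'$, which has one zero. So it has exactly one negative eigenvalue and a one-dimensional kernel.

Under these conditions, [12, §3] shows that the wave is stable if $d''(V)>0$, where $d(V)=(V\mathcal F-\mathcal E)(\phi)$. For solitons, $d''=\partial_V\mathcal F(\phi)$ is a positive multiple of $I$. So Section 4 applies when $d''<0$.

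Equation (4) now reads $(h-c_3\phi)\phi'^2=s\phi^2-c_1\phi^4/2$. Hence $A^2=2s/c_1$, and
$$
d=\int(h-c_3\phi)\phi'^2dx=\frac4{c_1}s^{3/2}h^{1/2}J(p),\qquad J(p)=\int_0^1y\sqrt{(1-y^2)(1-py)}\,dy .
$$

### 5.1 Antisolitons

For $A<0$,
$$
d=\frac4{c_1}\int_0^1y\sqrt{1-y^2}\,\Big(\gamma_\alpha s^3+\alpha^2s^4+c_3\sqrt{2/c_1}\;y\,s^{7/2}\Big)^{1/2}dy .
$$
The last factor is the length of a vector $\mathbf a(s)$ whose entries are nonnegative multiples of $s^{3/2}$, $s^2$ and $s^{7/4}$. Since $|\mathbf a|''\ge\mathbf a\cdot\mathbf a''/|\mathbf a|>0$, we get $d''>0$.

### 5.2 Solitons

Let $0<p<1$. Write $\langle\cdot\rangle$ for the mean with the weight in $J$, and let $T=py/(1-py)$ as before. Put
$$
X=-\frac{pJ'}J=\frac12\langle T\rangle,\qquad Y=-\frac{p^2J''}J=\frac14\langle T^2\rangle .
$$
The function $X$ is increasing, so
$$
0<X<X(1)=\frac{22\sqrt2-8}{44-16\sqrt2}<1.1 .
$$
Moreover $Y\to\infty$ as $p\to1$.

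The operator $\mathcal D=2s\partial_s$ satisfies $\mathcal Dh=2\sigma h$, $\mathcal Dp=\beta p$ and $\mathcal D\beta=\beta^2-1$. Since $4s^2d''=(\mathcal D^2-2\mathcal D)d$, we find
$$
\Delta:=\frac{4s^2d''}d=a_0-a_1X-\beta^2Y,\qquad a_0=\frac{23-10\beta-\beta^2}4,\qquad a_1=\beta^2+5\beta-1 .
$$
On $-1\le\beta\le1$, $a_0$ decreases from $8$ to $3$, and $a_1$ increases.

We claim that
$$
\beta\,\mathcal D\Delta<0\quad\text{at every zero of }\Delta. \tag{13}
$$
Differentiation and the Cauchy–Schwarz inequality give
$$
pX'=X+X^2+Y,\qquad pY'=(2+X)Y+\tfrac38\langle T^3\rangle\ge(2+X)Y+3Y^2/X .
$$
Put $Z=\beta^2Y$ and $N=(1-\beta^2)\big(\frac{5+\beta}2+(5+2\beta)X\big)$. Then
$$
\beta\,\mathcal D\Delta=\beta N+2(1-\beta^2)Z-\beta^2a_1\,pX'-\beta^4\,pY' .
$$
At a zero of $\Delta$ we have $a_1X=a_0-Z$. Therefore
$$
-\beta\,\mathcal D\Delta\ge H:=\frac{3Z^2}X+(4\beta^2+5\beta-3)Z+\beta^2a_0(1+X)-\beta N .
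$$
Note that $\beta N\le0.39(3+7X)<4.2$, and that $\beta a_0$ increases on $[0,1]$. We check $H>0$ on three ranges.

- *$\beta\le1/2$.* Here $Z=a_0-a_1X>2.5$ and $4\beta^2+5\beta-3>-4.6$. So $H>(6.8-4.6)\cdot2.5-4.2>0$.
- *$1/2\le\beta\le2/3$.* Here $Z>0.9$, $4\beta^2+5\beta-3>0$ and $\beta^2a_0>1.1$. So $H>2.2+1.1(1+X)-0.39(3+7X)>0$.
- *$\beta\ge2/3$.* Here $\beta a_0>2.64$. Also $N$ decreases in $\beta$, so $N<1.58+3.52X$. Hence $H>\beta(1.06-0.88X)>0$.

This proves (13). Since $\mathcal Dp=\beta p$, it means that on each branch $\beta>0$ or $\beta<0$, the function $\Delta$ can cross zero only downwards as $p$ increases. On each branch $\Delta>0$ for small $p$.

Recall that now $4\xi=2c_1\alpha^2$. If $c_3^2>4\xi\gamma_\alpha$, each branch ends at a peakon with $\beta\ne0$. There $p\to1$ and $\Delta\to-\infty$. So $\Delta$ has exactly one zero on the branch.

If $c_3^2\le4\xi\gamma_\alpha$, then $p^2=(1-\beta^2)c_3^2/(4\xi\gamma_\alpha)\le1-\beta^2$. Together with $T\le p/(1-p)$, this gives $\beta^2Y\le X$. Hence $\Delta\ge a_0-(\beta^2+5\beta)X$, which is positive for $\beta$ near $0$. Both branches end at $\beta=0$, so by (13) $\Delta$ has no zero. We have proved the last lemma.

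**Lemma 7.** *Let $c_3=2c_2$. All antisolitons are stable. If $c_3^2\le2c_1\alpha^2\gamma_\alpha$, all solitons are stable.*

*Otherwise, each of the intervals $(c_0,V_-)$ and $(V_+,\infty)$ that is present contains exactly one critical speed. Solitons with speed between the critical speed and the adjacent peakon speed are spectrally unstable, and are unstable if $\alpha>0$. Solitons on the other side of the critical speed are stable.*

## 6 Conclusion

Lemmas 1–7 combine into the main result.

**Theorem 1.** *(a) Up to translation, the solitary waves of (1) in $H^1(\mathbb R)$ are exactly those in the table. At a given speed there is just one wave of each type, except for composite waves, compactons and their sums.*

| Speed | $c_2\ge c_3$ | $c_2<c_3$ |
|---|---|---|
| $V>c_0$, $q<q_*$ | antisoliton, soliton | antisoliton, soliton |
| $V>c_0$, $q=q_*$ | antisoliton, peakon | antisoliton, peakon, composite waves |
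| $V>c_0$, $q>q_*$ | antisoliton | antisoliton, cuspon, composite waves |
| $V\le c_0$, $h>0$ | none | none |
| $h=0$ | none | compactons and their non-overlapping sums |
| $h<0$ | none | anticuspon, composite waves |

*(b) For $\alpha>0$, every soliton with $I<0$ is unstable. If (1) has two peakons, that is, if $\alpha>0$ and $c_3^2>4\xi\gamma_\alpha>0$, then for every ratio $c_2/c_3$ at least one peakon speed is an endpoint of an interval of unstable solitons. Lemma 6 identifies it.*

*(c) For $c_3=2c_2$, all antisolitons are stable, and all solitons are stable if and only if $c_3^2\le2c_1\alpha^2\gamma_\alpha$ (for $\alpha=0$, failure of stability is understood spectrally). In the opposite case, each soliton branch changes stability exactly once.*

For example, the positive solitons of mCH exist for $V>2$. They are unstable below a single critical speed and stable above it. The positive solitons of mDP exist for $V>5/2$, and those with speed close to $5/2$ are unstable.

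The following questions remain open.

1. Whether $I>0$ implies stability when $c_3\ne2c_2$.
2. The behavior at the critical speeds of Lemma 7.
3. Nonlinear instability for $\alpha=0$.
4. Stability of the non smooth waves.
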